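\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tp}[1]{{}^{t\!}#1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Determinantal Characterization of General Canonical Curves\\
with a Bounded Number of Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Matone and Volpato generated the ideal of a canonical curve of genus $g$,
neither trigonal nor a plane quintic, by sums of products of $g+1$
Brill--Noether determinants taken at arbitrary points of the curve. We prove
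that, for the general curve, the number of determinants in each product can be
bounded independently of $g$. We also show that, for $g\ge56$, the number needed
to treat all curves is exactly $g+1$: it suffices for trigonal curves too, and
bielliptic curves admit no smaller one. The bounded relations come from an
identity for cubes of Vandermonde determinants and from derivatives of products
of theta functions along an isotropic vector.
\end{abstract}

\section{Introduction}

Let $C\subset\PP^{g-1}$ be a canonical curve, that is, a non-hyperelliptic
compact Riemann surface of genus $g\ge4$ embedded by its abelian differentials.
By the theorems of Max Noether and Petri \cite{Petri,ACGH}, the quadrics through
$C$ form a space of dimension $(g-2)(g-3)/2$, the ideal of $C$ is generated by
quadrics and cubics, and cubics are needed only if $C$ is trigonal or a plane
quintic. Outside these two cases, Matone and Volpato \cite[Theorem 1.1]{MV} wrote
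the generators as alternating sums of products of $g+1$ Brill--Noether
determinants $\det\omega_i(x_j)$. Their identities hold at arbitrary points of
the curve, and their coefficients are the same for all curves. Since each
determinant is a theta function times prime forms and elementary factors, they
are also theta identities.

Here we ask how many determinants such identities really require. For the general
curve a number independent of the genus is enough. For the class of all curves
the number $g+1$ cannot be lowered.

\subsection{Basic notation}

Put $H_m:=H^0(K_C^m)$, $N_m:=\dim H_m$ and $N:=N_2=3g-3$. Let $H_m(-D)$ be the
subspace of sections vanishing on a divisor $D$, and let $\I_m$ be the degree $m$
part of the ideal of $C$. A marking of $C$ determines the normalized basis
$\omega_1,\ldots,\omega_g$ of $H_1$ and the period matrix $\tau$. A point
$x\in C$ is always taken together with a non-zero tangent vector, and sections
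are evaluated in a local coordinate compatible with it. We can then identify $x$
with the vector $\omega(x):=(\omega_1(x),\ldots,\omega_g(x))$ of the affine cone
over $C$. Elements of $H_1$ are linear forms on $\CC^g$.

A \emph{bracket} is the determinant $|x_1,\ldots,x_g|$ of $g$ vector variables.
A \emph{bracket polynomial of length $d$} is a linear combination, with constant
coefficients, of products of $d$ brackets. A \emph{relation} is a bracket
polynomial $F(z;x_1,\ldots,x_k)$, homogeneous in $z$, which vanishes whenever all
its arguments lie on one canonical curve of genus $g$. Fixing
$x_1,\ldots,x_k\in C$ gives a form in $z$ that belongs to the ideal of $C$. We
call it a \emph{specialization} of $F$. The generators of \cite{MV} are
specializations of relations of length $g+1$.

The letters $X,Y,W,Z$ denote tuples of points, and also their divisors. We write
$[Y]_m$ for the determinant of a basis of $H_m$ evaluated at $N_m$ points $Y$.
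If $D=\sum n_ix_i$ with $n_i\in\{0,1,2\}$, then $[D,Y]_m$ is the determinant to
which $x_i$ contributes $n_i$ columns: none, the values, or the values and the
first derivatives.

We identify $\phi_1\wedge\cdots\wedge\phi_k$ with the alternating function
$\det\phi_i(y_j)$. The wedge product then becomes the Laplace sum
$$(\xi\wedge\xi')(Y)=\sum_{Y=Y'\sqcup Y''}\pm\,\xi(Y')\,\xi'(Y'')\ .$$
Suppose that $X$, possibly empty, imposes independent conditions on $H_m$. Then
$[X,\,\cdot\,]_m$ generates the top exterior power of $H_m(-X)$. Since
evaluations at points span the dual space,
\begin{equation}\label{span}
\text{the forms } [X,\,\cdot\,,W]_m \text{ in $k$ variables span }
{\textstyle\bigwedge^k}H_m(-X)\text{ as $W$ varies.}
\end{equation}

\subsection{The strategy}

A product of three alternating functions is alternating. One can therefore treat
about $g$ cubic differentials at once with only three brackets. In
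Sec.~\ref{secrel} we use this to express $[Y]_3$, up to a factor independent of
$Y$, by a bracket polynomial of length at most $54$. The point is that the factor
is not zero. We check this on trigonal curves, by means of the Vandermonde
identity of Sec.~\ref{seccomb}. Cubic relations of bounded length follow. By
iterating the construction we also obtain bounded expressions for certain
products of determinants $[D,Y]_{27}$ with double points.

For quadrics the parity is wrong and another mechanism is needed. A quadric
through $C$ can be found by solving a linear system $\sum_a\ell_a\chi_a=0$ for
$\chi_a\in H_1$, with a few given $\ell_a\in H_1$. Cramer's rule uses few
brackets for the unknowns. However, it is a polynomial of degree proportional to
$g$ in the values $\ell_a(x_j)$, and each value is one more bracket. So we do not
evaluate this polynomial at any $\ell$. We apply to it a linear functional,
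obtained by turning the $\ell_a$ into derivatives that act on a product of $24$
theta functions. The result is still a quadric through $C$. When the derivatives
are taken along a suitable isotropic vector, all prime forms cancel, and the
functional sends each monomial that occurs to a combination of the products of
determinants just mentioned. This is done in Sec.~\ref{sectheta}, where a
degeneration to a nodal curve shows that the resulting quadrics span $\I_2$.

\subsection{Main results}

The first result replaces $g+1$ by a constant. As usual, ``general'' refers to a
non-empty Zariski open set.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ with the following property. For every
$g\ge5$ there is a relation $F$ of length at most $d_0$, quadratic in $z$ and
with integer coefficients, such that the ideal of the general canonical curve of
genus $g$ is generated by $(g-2)(g-3)/2$ general specializations of $F$.
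\end{theorem}

One would like to drop the word ``general''. The second result shows that this is
impossible, and gives the optimal statement for all curves. In particular, it
removes the trigonal exception of \cite{MV} in large genus. Recall that a
bielliptic curve, a double cover of an elliptic curve, lies in its canonical
embedding on a cone over that elliptic curve.

\begin{theorem}\label{allcurves}
{\rm (i)} For $g\ge56$, the ideal of every canonical curve of genus $g$ is
generated by specializations of relations of length at most $g+1$.

\noindent{\rm (ii)} Let $C$ be a bielliptic canonical curve of genus $g\ge4$. If
a bracket polynomial of length at most $g$ vanishes whenever its arguments lie on
$C$, then it vanishes whenever they lie on the elliptic cone. Hence relations of
length at most $g$, of whatever degree, do not cut out $C$ even as a set.
\end{theorem}

Our proof gives $d_0=2\cdot10^9$, a value we have not tried to optimize. A small
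constant suffices if one only wants equations that define the curve.

\begin{theorem}\label{cubics}
Let $g\ge56$, and let $C$ be a general curve or any trigonal curve of genus $g$.
Then $\I_3$ is spanned by specializations of relations of length at most $57$.
These generate the ideal in all degrees $\ge3$, and so define $C$ as a scheme.
\end{theorem}

We do not determine the least $d_0$, nor the precise set of curves for which
Theorem \ref{main} fails.

The relations of \cite{MV} were developed further in \cite{MVsing}, in connection
with the singular locus of the theta divisor. We know of no earlier bound below
$g+1$. Other explicit equations come from that singular locus: Green
\cite{Green} proved that the tangent cones at double points span $\I_2$, and
Kempf and Schreyer \cite{KS} obtained cubics from the next Taylor coefficient.
These equations require special divisors, whereas the points in a relation are
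unconstrained. For rational normal curves, bracket equations of length four are
studied in \cite{CGMS}.

Several ideas used below are known. Lemma \ref{vander} rests on the dominance
property of powers of the Vandermonde determinant, familiar from Laughlin's wave
function \cite{DGIL,Dunne}. Monomial bases on special curves were used to prove
semistability of Hilbert points by Alper, Fedorchuk and Smyth \cite{AFS}, who
also found bielliptic curves to be exceptional. Isotropic vectors are the
classical source of theta series with harmonic coefficients \cite{Tata}.

\section{Combinatorial lemmas for determinants}\label{seccomb}

\subsection{Cubes of the Vandermonde determinant}

Write $\V(t_1,\ldots,t_k):=\prod_{i<j}(t_j-t_i)$, and let $P_e$ be the space of
polynomials in $t$ of degree at most $e$.

\begin{lem}\label{vander}
Let $l\ge0$. For $c=0,1,2$, let $k_c$ be the number of integers in $[0,l]$
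congruent to $c$ modulo $3$, and set
$\xi_c:=(t_1\cdots t_{k_c})^c\,\V(t_1,\ldots,t_{k_c})^3$. Then
$$\xi_0\wedge\xi_1\wedge\xi_2=\pm\,1\wedge t\wedge\cdots\wedge t^l\ .$$
\end{lem}

\begin{proof}
The left side is an alternating polynomial in $t_0,\ldots,t_l$ of degree
$0+1+\cdots+l$, so it is a multiple of the right side. We compute the coefficient
of $\prod_jt_j^j$.

The Newton polytope of $\xi_c$ is the convex hull of the permutations of the
vector $(c,c+3,\ldots,c+3k_c-3)$, and the coefficients at these vertices are
$\pm1$. The sum of the squares of the exponents is strictly convex, so on this
polytope it is maximal exactly at the vertices. The three maxima add up to
$\sum_{j=0}^lj^2$. Hence $\prod_jt_j^j$ can only arise as a product of three
vertex monomials. This forces $\xi_c$ to receive the variables $t_j$ with
$j\equiv c$. Exactly one term of the Laplace sum contributes, and its
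contribution is $\pm1$.
\end{proof}

Given spaces of functions or sections $U_1,U_2,U_3$, a \emph{triple product} for
them is a pointwise product $\eta_1(Y)\eta_2(Y)\eta_3(Y)$, where
$\eta_h\in\bigwedge^kU_h$ for some $k$. It is alternating in $Y$.

\begin{lem}\label{triple}
Let $e_1,e_2,e_3\ge e\ge0$ and $0\le l\le e_1+e_2+e_3$. Then
$1\wedge t\wedge\cdots\wedge t^l$ is, up to sign, a wedge of at most
$3\lceil(l+1)/(3e+1)\rceil$ triple products for $P_{e_1},P_{e_2},P_{e_3}$.
\end{lem}

\begin{proof}
Cut $\{0,\ldots,l\}$ into $\lceil(l+1)/(3e+1)\rceil$ intervals with at most
$3e+1$ elements each. By Lemma \ref{vander}, multiplied by a power of the product
of the variables, the wedge of the powers of $t$ in one interval is, up to sign,
a wedge of at most three forms $(t_1\cdots t_k)^j\,\V^3$. Here $0\le k-1\le e$
and $j+3(k-1)\le l$. We can therefore write $j=j_1+j_2+j_3$ with
$0\le j_h\le e_h-(k-1)$, and then
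$(t_1\cdots t_k)^{j_h}\V\in\bigwedge^kP_{e_h}$.
\end{proof}

\subsection{Determinants with double points}

The next lemma reduces a determinant with multiplicities $0,1,2$ along $X$ to the
one in which all multiplicities are $2$.

\begin{lem}\label{double}
Let $X=(x_1,\ldots,x_n)$ be distinct points such that $2X$ imposes independent
conditions on $H_{27}$. Let $s_1,\ldots,s_n\in H_9$ satisfy
$s_i(x_j)=\delta_{ij}$, and put $s_B:=\bigwedge_{i\in B}s_i$. Let
$D=\sum n_ix_i$ with $n_i\in\{0,1,2\}$, and set $B_0:=\{i:n_i=0\}$ and
$B_1:=\{i:n_i\le1\}$. Then, for every $J\in H_{18}(-X)$,
\begin{equation}\label{eqdouble}
\Bigl(\prod_{i\in B_1}J'(x_i)\Bigr)[D,\,\cdot\,]_{27}
=\pm\, s_{B_0}^3\wedge\Bigl(\bigwedge_{i\in B_1}Js_i\Bigr)\wedge
[2X,\,\cdot\,]_{27}\ .
\end{equation}
The cube is pointwise, and the sign depends only on $g$ and the $n_i$.
\end{lem}

\begin{proof}
Let $\Omega$ generate the top exterior power of a vector space $H$. For
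$\xi\in\bigwedge^kH$ and $\lambda_1,\ldots,\lambda_k\in H^*$ one has
\begin{equation}\label{contract}
\xi\wedge\Omega(\lambda_1,\ldots,\lambda_k,\,\cdot\,)
=\xi(\lambda_1,\ldots,\lambda_k)\,\Omega\ .
\end{equation}
Indeed, both sides vanish if the $\lambda_i$ are dependent. Otherwise, complete
them to a basis and evaluate on it.

Put $D':=2X-\sum_{i\in B_1}x_i=D+\sum_{i\in B_0}x_i$. Apply \eqref{contract} to
$H=H_{27}(-D')$ and to the derivatives at the points $x_i$, $i\in B_1$. For
$i\in B_1$ we have $Js_i\in H$ and $(Js_i)'(x_j)=\delta_{ij}J'(x_i)$. Thus the
wedge of the last two factors in \eqref{eqdouble} is
$\pm\prod_{i\in B_1}J'(x_i)\,[D',\,\cdot\,]_{27}$.

Next apply \eqref{contract} to $H=H_{27}(-D)$ and to the evaluations at $x_i$,
$i\in B_0$. In each variable, $s_{B_0}^3$ vanishes to order three at every $x_j$
with $j\notin B_0$, so it lies in $\bigwedge^{|B_0|}H$. Its value at
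$(x_i)_{i\in B_0}$ is $1$, and \eqref{eqdouble} follows.
\end{proof}

\section{Relations in $H^0(K_C^m)$}\label{secrel}

\subsection{Quadrics of length $g+1$}

We begin with a variant of the construction in \cite{MV}, in the form we need.

\begin{prop}\label{long}
For each $g\ge4$ there is a relation of length $g+1$ whose specializations span
$\I_2$ for every canonical curve of genus $g$.
\end{prop}

\begin{proof}
Let $k:=g(g+1)/2-N-1$ and consider the determinant in $\Sym^2\CC^g$
$$F:=\det(z^2,x_1^2,\ldots,x_N^2,\,y_1y_1',\ldots,y_ky_k')\ .$$
It is an ${\rm SL}_g$-invariant of total degree $g(g+1)$. By the first
fundamental theorem of invariant theory \cite{Weyl}, it is a bracket polynomial
of length $g+1$. The squares of the points of $C$ span the $N$-dimensional space
$\I_2^\perp$, so $F$ is a relation. Choose $x_1,\ldots,x_N\in C$ whose squares
are a basis of $\I_2^\perp$. The products $yy'$ with $y,y'\in C$ span
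$\Sym^2\CC^g$. Hence the specializations of $F$ span all linear forms on
$\Sym^2\CC^g$ that vanish on $\I_2^\perp$.
\end{proof}

\subsection{A distinguished basis on trigonal curves}

From here to the end of Sec.~\ref{secnodal} we assume $g\ge56$, and $n$ denotes
the multiple of $3$ with
$$7g-4\le n\le7g-2\ .$$
If $X$ consists of $n$ points, then $\deg K_C^9(-2X)>2g-2$. So $X$ and $2X$
impose independent conditions on $H_m$ for all $m\ge9$.

We use the classical description of a trigonal canonical curve (see
\cite[Sec.~6]{Schreyer}). Let $t:C\to\PP^1$ have degree $3$. There are integers
$a\ge b\ge(g-4)/3$ with $a+b=g-2$, and differentials $u,v$, such that
$H_1=uP_a\oplus vP_b$. On the corresponding scroll, $C$ has an irreducible
equation
$$f=f_0(t)v^3+f_1(t)v^2u+f_2(t)vu^2+f_3(t)u^3=0\ .$$
For a general choice of the coordinate $t$, the degree of $f_0$ is
$\delta:=2b-a+2\ge0$.

\begin{lem}\label{trigonal}
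Let $C$ be trigonal. Suppose that either $m\in\{1,3\}$ and $X$ is empty, or $m=9$
and $X$ is the union of $n/3$ general fibres of $t$. Then the top exterior power
of $H_{3m}(-2X)$ is generated by a wedge of at most $300$ triple products for
$H_m(-X),H_m(-X),H_m$. For $m=1$, at most $18$ are needed.
\end{lem}

\begin{proof}
Let $p(t)$ be the monic polynomial defining $X$, of degree $\rho=0$ or
$\rho=n/3$. Put $e:=mb-\rho$. Since $b\ge(g-4)/3$ and $g\ge56$, we have
$e\ge g/4$ in all cases. For $0\le i\le3m$ set
$$l_i:=\begin{cases}(3m-i)a+ib-2\rho\ ,& i\le2\ ,\\
\delta-1\ ,& i\ge3\ .\end{cases}$$
Write $i=i_1+i_2+i_3$ with $0\le i_h\le m$, and put
\begin{align*}
w_h&:=p\,u^{m-i_h}v^{i_h}\ ,& e_h&:=(m-i_h)a+i_hb-\rho\ ,\qquad h=1,2\ ,\\
w_3&:=u^{m-i_3}v^{i_3}\ ,& e_3&:=(m-i_3)a+i_3b\ .
\end{align*}
Then $e_h\ge e$, and the three spaces $w_hP_{e_h}$ lie in $H_m(-X)$, $H_m(-X)$
and $H_m$ respectively. Moreover $l_i\le e_1+e_2+e_3$. This is an equality for
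$i\le2$, and for $i\ge3$ it follows from $\delta\le b+2\le3e+1$. Hence the
sections
\begin{equation}\label{basis}
p^2u^{3m-i}v^it^j\ ,\qquad 0\le i\le3m\ ,\quad0\le j\le l_i\ ,
\end{equation}
belong to $H_{3m}(-2X)$. Their number is
$$(9m-3)a+3b-6\rho+3+(3m-2)\delta=(6m-1)(g-1)-6\rho\ ,$$
which is the dimension of that space. A linear dependence among them would give a
non-zero polynomial in $t$ and $v/u$ divisible by $f/u^3$. Its degree in $v/u$
would be at least $3$, and its leading coefficient, of degree less than $\delta$,
would be divisible by $f_0$. This is impossible, so \eqref{basis} is a basis.

Now apply Lemma \ref{triple} for each $i$ with $l_i\ge0$, and multiply the three
factors by $w_1,w_2,w_3$ in every variable. For $i\ge3$, three triple products
suffice. For $i\le2$ we have $l_i+1\le27a+1\le18g\le24(3e+1)$. The total is at
most $3(3\cdot24+25)<300$.

If $m=1$, use Lemma \ref{triple} with $a$ in place of $e$ when $i=0$. For $i=1,2$
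we have $l_i+1\le2a+b+1\le5b+5\le2(3b+1)$. The total is then at most
$3(1+2+2+1)=18$.
\end{proof}

\subsection{Pluricanonical determinants as bracket polynomials}

We now let the marked curve vary in Teichm\"uller space, with bases of the $H_m$
that depend holomorphically on it. Marked curves with a given number of points
form a connected complex manifold. We say that a finite family of meromorphic
functions on it has \emph{cost at most $d$} if there is one meromorphic function
$\Phi\not\equiv0$, possibly involving further points, such that $\Phi f$ is given
by a bracket polynomial of length $d$ for every member $f$ of the family.

The length can always be increased, by multiplying $\Phi$ by a bracket in new
points. Bounds on the cost add up when families are multiplied. They are
preserved by linear combinations with constant coefficients, and by
multiplication of the whole family by a non-zero meromorphic function.

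In the next two propositions $X=(x_1,\ldots,x_n)$ is a tuple of variable points,
and $Y,Y_1,Y_2,\ldots$ run over tuples taken from an arbitrary finite set of
other variable points. Put $d_1:=900\cdot54$ and $d_2:=900\,d_1$.

\begin{prop}\label{cost}
The families $\{[Y]_3\}$, $\{[Y]_9\}$ and $\{[2X,Y]_{27}\}$ have cost at most
$54$, $d_1$ and $d_2$ respectively.
\end{prop}

\begin{proof}
Take $m=1,3,9$ in turn, with $X$ omitted in the first two cases. Consider the
wedge that Lemma \ref{trigonal} provides for some trigonal curve. In it, replace
each triple product by
$$[X,\,\cdot\,,W_1]_m\,[X,\,\cdot\,,W_2]_m\,[\,\cdot\,,W_3]_m\ ,$$
with the same number of variables and with new points $W_1,W_2,W_3$ each time.
The resulting form $\Omega$ is defined on every curve, and it lies in the top
exterior power of $H_{3m}(-2X)$. Therefore
\begin{equation}\label{Omega}
\Omega(Y)=\Psi\cdot[2X,Y]_{3m}\ ,
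\end{equation}
with $\Psi$ independent of $Y$. By \eqref{span} and multilinearity, $\Psi\ne0$ on
the chosen trigonal curve for suitable points. Finally, $\Omega(Y)$ is a signed
sum of products of a fixed number of determinants $[\,\cdot\,]_m$ without double
points. This number is at most $900$, and at most $54$ if $m=1$.
\end{proof}

\begin{prop}\label{products}
Consider all products $\prod_{k=1}^{24}[D_k,Y_k]_{27}$ in which $0\le D_k\le2X$
and each $x_i$ has multiplicity $2$ in exactly one of the $D_k$. This family has
cost at most $d_3:=24d_2+142d_1$.
\end{prop}

\begin{proof}
Take new tuples $W$ and $W'$ of $N_9-n$ and $N_9-2n$ points. Let
$s_i\in H_9(-W)$ be defined by $s_i(x_j)=\delta_{ij}$. By Cramer's rule,
$$s_B(Y)=\pm\,[Y,(x_i)_{i\notin B},W]_9\,/\,[X,W]_9\ .$$
So these minors, for all $B$ together, have cost at most $d_1$.

Multiply the identities \eqref{eqdouble} for $D_1,\ldots,D_{24}$, using the same
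$J$ in all of them. By the hypothesis on the multiplicities we obtain
\begin{equation}\label{eqJ}
\prod_{i=1}^nJ'(x_i)^{23}\prod_{k=1}^{24}[D_k,Y_k]_{27}
=\sum\pm\,U\,J(y_1)\cdots J(y_{23n})\ .
\end{equation}
In each term the $y_j$ are points of the $Y_k$, and $U$ is a product of $96$
minors $s_B(\cdot)$ and $24$ determinants $[2X,\,\cdot\,]_{27}$. This is an
identity between polynomials of degree $23n$ in $J\in H_{18}(-X)$.

To eliminate $J$, consider the symmetric tensor
$\Sigma\in H_{18}(-X)^{\otimes n}$ given by
$$\Sigma(Y):=[X,Y,W']_9\;s_{\{1,\ldots,n\}}(Y)\ .$$
It defines a linear functional on polynomials of degree $23n$ in $J$, which on
products of linear forms is
$$\lambda_1\cdots\lambda_{23n}\longmapsto\sum_{\pi\in S_{23n}}
\Sigma^{\otimes23}(\lambda_{\pi(1)},\ldots,\lambda_{\pi(23n)})\ .$$
Apply it to \eqref{eqJ}. On the right, each product of values of $J$ becomes a
sum of products of $23$ values of $\Sigma$. The right sides therefore form a
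family of cost at most $96d_1+24d_2+46d_1=d_3$.

On the left we must evaluate $\Sigma$ on the derivatives at
$x_{i_1},\ldots,x_{i_n}$. The first factor of $\Sigma$ vanishes on $X$ in each
variable, so all derivatives fall on it. The second factor vanishes unless
$(i_1,\ldots,i_n)$ is a permutation of $(1,\ldots,n)$. In that case the value is
$\pm[2X,W']_9$, with a sign independent of the permutation because $\Sigma$ is
symmetric. Hence $\prod_iJ'(x_i)^{23}$ is sent to a non-zero integer times
$[2X,W']_9^{23}$. This factor is common to the whole family and is not
identically zero.
\end{proof}

\section{Determinantal relations and derivatives of $\theta$ functions}
\label{sectheta}

\subsection{Theta functions along an isotropic vector}

Let $\theta(e):=\sum_{m\in\ZZ^g}\exp(\pi i\,\tp m\tau m+2\pi i\,\tp me)$. We use
Fay's formula (see \cite{Fay,FayMem} and \cite[Proposition 4.2]{MV}). With
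$r:=N_{27}=53(g-1)$, and with points lifted to the universal cover, it reads
\begin{equation}\label{fay}
[y_1,\ldots,y_r]_{27}=\kappa\,
\theta\bigl(A(y_1+\cdots+y_r-53\Delta)\bigr)
\prod_{j}\sigma(y_j)^{53}\prod_{i<j}E(y_i,y_j)\ .
\end{equation}
Here $A$ is the Abel map, $\Delta$ the Riemann class, $E$ the prime form,
$\sigma$ a nowhere vanishing multivalued differential, and $\kappa\ne0$ does not
depend on the points.

Take new tuples $Z_1,Z_4$ of $g$ points, $Z_2,Z_3$ of $r-n-g$ points, and $Z_5$
of $r-n$ points. Set
$$Y_1:=(Z_1,Z_2),\quad Y_2:=(Z_3,Z_4),\quad Y_3:=(Z_1,Z_3),\quad
Y_4:=(Z_2,Z_4),$$
$$Y_5=Y_6:=Z_5\ ,\qquad
(c_1,\ldots,c_6):=(1,1,-1,-1,\sqrt{-2},-\sqrt{-2})\ .$$
Then
\begin{equation}\label{null}
\sum_kc_k=0\ ,\qquad\sum_kc_k^2=0\ ,\qquad\sum_{k:\,y\in Y_k}c_k=0
\end{equation}
for every point $y$ of the $Z_j$. For $u\in\CC^g$ define
$$\Theta(u):=\prod_{k=1}^6\theta(e_k+c_ku)\ ,\qquad
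e_k:=A(X+Y_k-53\Delta)\ .$$

Let $\Theta_0,\ldots,\Theta_3$ be four copies of $\Theta$, built from the same
$X$ and from independent tuples $Z_j$. Identify $H_1$ with $\CC^g$ by the basis
$\omega_i$. For a polynomial $P$ in $\ell=(\ell_0,\ldots,\ell_3)\in H_1^4$ put
$$\av P:=P\Bigl(\frac{\partial}{\partial u_0},\ldots,
\frac{\partial}{\partial u_3}\Bigr)\prod_{a=0}^3\Theta_a(u_a)
\Big|_{u_0=\cdots=u_3=0}\ .$$
Thus $\ell_a(x)$ acts as the derivative of $\Theta_a$ in the direction
$\omega(x)$. For a map $\gamma:\{1,\ldots,n\}\to\{0,1,2,3\}$ write
$\ell^\gamma:=\prod_{i=1}^n\ell_{\gamma(i)}(x_i)$.

\begin{prop}\label{key}
The family $\{\av{\ell^\gamma}/\av1\}_\gamma$ has cost at most $d_3$.
\end{prop}

\begin{proof}
We first treat one copy of $\Theta$, at general points. Let
$\epsilon_1,\ldots,\epsilon_n$ be commuting variables with $\epsilon_i^2=0$. Let
$X_k$ be obtained from $X$ by shifting the local coordinate of each $x_i$ by
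$c_k\epsilon_i$. We claim that
\begin{equation}\label{cancel}
\prod_{k=1}^6\frac{[X_k,Y_k]_{27}}{[X,Y_k]_{27}}
=\frac{\Theta\bigl(\sum_i\epsilon_i\,\omega(x_i)\bigr)}{\Theta(0)}\ .
\end{equation}
Insert \eqref{fay} on the left. The theta factors give the right side. In the
$k$-th determinant, $\log E(x_i,x_j)$ changes by
$$c_k(\epsilon_i\partial_1+\epsilon_j\partial_2)\log E(x_i,x_j)
+c_k^2\,\epsilon_i\epsilon_j\,\partial_1\partial_2\log E(x_i,x_j)\ .$$
The changes of $\log\sigma(x_i)$, and of $\log E(x_i,y)$ for $y\in Y_k$, are
$c_k$ times a quantity independent of $k$. By \eqref{null}, all these changes
cancel in the sum over $k$. This proves \eqref{cancel}.

Let $f_1,\ldots,f_6$ be the standard basis of $(\CC^6)^*$, and let $T$ be the
operator with $Tf_k=c_kf_k$. Up to sign, $\prod_k[X_k,Y_k]_{27}$ is the
determinant of the following $6r$ linear forms on $H_{27}\otimes\CC^6$:
$${\rm ev}_{x_i}\otimes f_k+\epsilon_i\,{\rm ev}'_{x_i}\otimes Tf_k\ ,
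\qquad{\rm ev}_y\otimes f_k\quad(y\in Y_k)\ ,$$
where ${\rm ev}$ and ${\rm ev}'$ denote value and derivative. Since $T$ has trace
zero, its matrix has zero diagonal in the discrete Fourier basis
$\hat f_1,\ldots,\hat f_6$. Up to a constant factor, we may replace $f_k$ by
$\hat f_k$ in the six forms attached to $x_i$. In their wedge, the coefficient of
$\epsilon_i$ is then a constant linear combination of the terms
$$({\rm ev}'_{x_i}\otimes\hat f_j)\wedge
\bigwedge_{h\ne k}({\rm ev}_{x_i}\otimes\hat f_h)\ ,\qquad j\ne k\ .$$
In such a term $x_i$ is double for the index $j$, absent for $k$, and simple for
the other four indices. Expand the forms ${\rm ev}_y\otimes f_k$ in the new basis
as well. Each non-zero term of the determinant then splits into six blocks.

It follows that, for any set of indices $B$, the coefficient of
$\prod_{i\in B}\epsilon_i$ in $\prod_k[X_k,Y_k]_{27}$ is a constant linear
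combination of products $\prod_{k=1}^6[D_k,Y_k']_{27}$ with $0\le D_k\le2X$. In
each product, $x_i$ is double in exactly one $D_k$ if $i\in B$, and in none
otherwise.

Apply this to $\Theta_a$ with $B=\gamma^{-1}(a)$, and multiply over $a$. By
\eqref{cancel}, $\av{\ell^\gamma}/\av1$ is a constant linear combination of the
products in Proposition \ref{products}, divided by a denominator independent of
$\gamma$. In particular it is single-valued, and the bound on the cost follows.
\end{proof}

\begin{lem}\label{fourier}
Fix $C$, $X$ and $\mu\in(\ZZ^g)^4$. On homogeneous polynomials of degree $n$, the
functional
$$\av P_\mu:=\sum_{\nu,\nu'\in(\ZZ^g)^4}
e^{2\pi i\sum_a(\tp\mu_a\tau\nu_a+2\,\tp\nu_a\tau\nu_a+\tp\nu_a'\tau\nu_a')}\,
P(\mu+4\nu+2\sqrt{-2}\,\nu')$$
lies in the span of the functionals $\av\cdot$ obtained by varying the tuples
$Z_j$.
\end{lem}

\begin{proof}
For each copy of $\Theta$ we have $e_4=e_1+e_2-e_3$ and $e_6=e_5$. Every $Z_j$
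has at least $g$ points, so by Jacobi inversion the values of
$(e_1,e_2,e_3,e_5)$ cover an open subset of $\CC^{4g}$. The functional $\av\cdot$
is an entire function of these vectors, periodic under integer translations, with
values in a finite-dimensional space. The span in question therefore contains all
its Fourier coefficients.

In the product of the six theta series, the character $\exp(2\pi i\,\tp\mu_ae_1)$
comes exactly from the indices
$$(m_1,\ldots,m_6)=(\mu_a+\nu_a,\ \nu_a,\ -\nu_a,\ -\nu_a,\ \nu_a',\ -\nu_a')\ .$$
For these, $\sum_kc_km_k=\mu_a+4\nu_a+2\sqrt{-2}\,\nu'_a$. Taking this Fourier
coefficient in each of the four copies gives
$(2\pi i)^n\exp(\pi i\sum_a\tp\mu_a\tau\mu_a)\,\av P_\mu$.
\end{proof}

\subsection{A family of quadrics through the curve}\label{secquad}

We now construct a polynomial map $G:H_1^4\to\I_2$ which is a combination of the
monomials $\ell^\gamma$.

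For $a=1,2,3$, let $L_a$ be the set of $i\in\{1,\ldots,g\}$ for which some $j$
with $i\le j\le\min(i+2,g)$ is congruent to $a$ modulo $3$. Put $r_a:=|L_a|$ and
$r_0:=1$. Then $r_a\le g$ and $r_0+\cdots+r_3=N+1$. Choose forms
$\eta_a\in\bigwedge^{r_a}H_1$. Let
$\ell_a\eta_a\in\bigwedge^{r_a}\Sym^2H_1$ denote $\eta_a$ multiplied by $\ell_a$
in each variable. Set
$$R(\ell;z):=(\ell_0\eta_0\wedge\cdots\wedge\ell_3\eta_3)(z,x_1,\ldots,x_N)\ .$$
This is a quadric in $z$, and it vanishes on $C$ because $\dim H_2=N$. Each term
of its Laplace expansion is a product of four values of the $\eta_a$, one factor
$\ell_a(x_j)$ for each $j\le N$, and one factor $\ell_a(z)$.

We remove the last factor with a second linear system. For $N<j\le7g-4$, fix
indices $a_j,b_j\in\{0,1,2,3\}$, to be specified in Lemma \ref{nodal}. Consider
the $4g-1$ linear forms
\begin{equation}\label{lambda}
\lambda_j(\chi):=\ell_{a_j}(x_j)\chi_{b_j}(x_j)-\ell_{b_j}(x_j)\chi_{a_j}(x_j)\ ,
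\qquad\chi\in H_1^4\ .
\end{equation}
They all vanish at $\chi=\ell$. So for $\ell\ne0$ there is a number
$\Gamma(\ell)$ such that
\begin{equation}\label{Gamma}
\det(\lambda,\lambda_{N+1},\ldots,\lambda_{7g-4})=\Gamma(\ell)\,\lambda(\ell)
\end{equation}
for every linear form $\lambda$ on $H_1^4$. Moreover $\Gamma(\ell)\ne0$ exactly
when the $\lambda_j$ are independent. Take $\lambda(\chi)=\chi_a(z)$ and expand
the determinant using the two terms of \eqref{lambda}. Each non-zero term splits
into four blocks of size $g$. Thus $\Gamma(\ell)\ell_a(z)$ is a signed sum of
products of four brackets and of one factor $\ell_b(x_j)$ for each $j$ with
$N<j\le7g-4$. Consequently
\begin{equation}\label{G}
G(\ell;z):=\Gamma(\ell)\,R(\ell;z)\prod_{7g-4<j\le n}\ell_1(x_j)
=\sum_\gamma G_\gamma(z)\,\ell^\gamma\ \in\ \I_2\ .
\end{equation}
When $\eta_a=|\,\cdot\,,W_a|$ for new points $W_a$, the $G_\gamma$ are bracket
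polynomials of length $8$, quadratic in $z$.

\subsection{A nodal curve}\label{secnodal}

Consider the graph with vertices $1,\ldots,g$ and two kinds of oriented edges:
$\varepsilon_i$ from $i$ to $i+1$, for $1\le i<g$, and $\varphi_i$ from
$\min(i+1,g)$ to $\max(i-1,1)$, for $1\le i\le g$. The vertices $1$ and $g$ have
valence three, and the others have valence four. With the convention
$\varepsilon_0=\varepsilon_g=0$, the cycles
$$\zeta_i:=\varepsilon_{i-1}+\varepsilon_i+\varphi_i\ ,\qquad1\le i\le g\ ,$$
form a basis of the first homology of the graph.

Let $C_0$ be a stable curve with rational components and with this dual graph.
Its dualizing sheaf has a basis of sections $\omega_1,\ldots,\omega_g$, where
$\omega_i$ has residues $\pm1/(2\pi\sqrt{-1})$ at the nodes of $\zeta_i$,
according to the orientation, and no other poles. The section $\omega_i$ is
non-zero exactly on the components $j$ with $|i-j|\le1$. In particular
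\begin{equation}\label{local}
\omega_i\omega_j=0\quad\text{on $C_0$ if }|i-j|\ge3\ .
\end{equation}
For $a=1,2,3$ put $\mu_a:=\sum_{i\equiv a\ ({\rm mod}\ 3)}\omega_i$.

\begin{lem}\label{nodal}
{\rm (i)} The $N$ products $\mu_a\omega_i$, with $a=1,2,3$ and $i\in L_a$, are
linearly independent on $C_0$.

\noindent{\rm (ii)} There are smooth points $x_j\in C_0$ and indices $a_j,b_j$,
for $N<j\le7g-4$, such that $\Gamma(\ell_0,\mu_1,\mu_2,\mu_3)\ne0$ for every
$\ell_0$.
\end{lem}

\begin{proof}
(i) We first show that the $N$ products $\omega_i\omega_j$ with $0\le j-i\le2$
are independent. Consider a linear relation among them. Only $\omega_i^2$ has a
double pole at $\varphi_i$, so the squares do not occur. Of the remaining
products, only $\omega_i\omega_{i+1}$ has a double pole at $\varepsilon_i$, so
these do not occur either. Finally, $\omega_{i-1}\omega_{i+1}$ is non-zero
exactly on the component $i$. The relation is therefore trivial.

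If $0\le j-i\le2$ and $a\equiv j$, then \eqref{local} gives
$\mu_a\omega_i=\omega_i\omega_j+\omega_{j-3}\omega_i$, where the last term is
absent if $j\le3$. Since $j-3<i$, the two sets of products differ by a
unitriangular transformation.

(ii) On each component, the non-zero restrictions of $\mu_1,\mu_2,\mu_3$ form a
basis of sections of the restricted dualizing sheaf, which is $\mathcal O(1)$ or
$\mathcal O(2)$. So $\mu_1,\mu_2,\mu_3$ have no common zero. If
$\mu_a\chi_b=\mu_b\chi_a$ for all $a,b\in\{1,2,3\}$, then the ratios
$\chi_a/\mu_a$ glue to a regular function on $C_0$, which is constant. We can
therefore choose $3g-1$ independent forms \eqref{lambda} with
$a_j,b_j\in\{1,2,3\}$. They involve neither $\ell_0$ nor $\chi_0$.

For the other $g$ forms, take points with independent vectors $\omega(x_j)$, set
$b_j=0$, and choose $a_j\in\{1,2,3\}$ with $\mu_{a_j}(x_j)\ne0$. These forms are
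already independent on the subspace $\chi_1=\chi_2=\chi_3=0$. Hence all $4g-1$
forms are independent.
\end{proof}

From now on the indices $a_j,b_j$ are those of Lemma \ref{nodal}. They depend
only on $g$.

\begin{prop}\label{spanning}
For all marked curves in a non-empty open subset of Teichm\"uller space, the
quadrics $\av G=\sum_\gamma G_\gamma(z)\av{\ell^\gamma}$ span $\I_2$ as the
points $X$, $W_a$ and $Z_j$ vary.
\end{prop}

\begin{proof}
The polynomial map $G$ takes its values in $\I_2$, so all its coefficients lie in
$\I_2$, and so does $\av G$. By \eqref{span} and Lemma \ref{fourier}, the span of
the quadrics $\av G$ contains $\av G_\mu$ for every $\mu$, every $X$ and
arbitrary forms $\eta_a$.

Let $C_q$, for small $q>0$, be obtained from $C_0$ by smoothing every node with
local equation $xy=q$. Mark it so that the $i$-th $\alpha$-cycle is the vanishing
cycle of $\varphi_i$ and the $i$-th $\beta$-cycle lies over $\zeta_i$. We use the
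standard degeneration formulas (\cite[Chap.~III]{Fay}, and \cite{HN} for
arbitrary stable curves). As $q\to0$, the normalized differentials of $C_q$ tend
to $\omega_1,\ldots,\omega_g$ away from the nodes, and
\begin{equation}\label{period}
2\pi\sqrt{-1}\,\tau_{ij}=(\zeta_i\cdot\zeta_j)\log q+O(1)\ .
\end{equation}
Here the scalar product is the one for which the edges are orthonormal. We
identify $\ZZ^g$ both with $\bigoplus\ZZ\omega_i$ and with $\bigoplus\ZZ\zeta_i$.

Fix $h,k\in\{1,\ldots,g\}$ with $k-h\ge3$. Take
$$\mu:=(\omega_h,\mu_1,\mu_2,\mu_3)\ ,\qquad\eta_0:=\omega_k\ ,\qquad
\eta_a:=\bigwedge_{i\in L_a}\omega_i\quad(a=1,2,3)\ .$$
As a cycle, each of the four entries of $\mu$ has edge multiplicities $0$ or $1$.
Hence $|\mu_a\cdot\nu_a|\le\nu_a\cdot\nu_a$ for every integral cycle $\nu_a$. By
\eqref{period}, the exponential in Lemma \ref{fourier} has absolute value at most
$$(Mq)^{\sum_a(\nu_a\cdot\nu_a+\nu'_a\cdot\nu_a')}\ ,$$
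with $M$ independent of $q,\nu,\nu'$. Let the points $X$ tend to smooth points of
$C_0$. By dominated convergence only the term $\nu=\nu'=0$ survives, so
$\av G_\mu$ tends to the quadric $G(\mu;z)$ computed on $C_0$.

Choose the limit points as follows. Let $x_1,\ldots,x_N$ impose independent
conditions on the products of Lemma \ref{nodal}(i). Take the next $4g-1$ points
from Lemma \ref{nodal}(ii), and the remaining ones with $\mu_1(x_j)\ne0$. By
\eqref{local}, $R(\mu;z)$ is a determinant whose first column is
$(z_hz_k,0,\ldots,0)$, and the complementary minor is non-zero. Thus $G(\mu;z)$
is a non-zero multiple of $z_hz_k$.

There are $(g-2)(g-3)/2$ such monomials. So for small $q$ the corresponding
quadrics $\av G_\mu$ are linearly independent, on $C_q$ and on all nearby marked
curves. On the non-hyperelliptic ones they span $\I_2$.
\end{proof}

\subsection{Proofs of the main theorems}

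\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $g\ge56$. By Proposition \ref{key}, there are a meromorphic
function $\Phi\not\equiv0$ and bracket polynomials $F_\gamma$ of length $d_3$, not
involving $z$, such that $F_\gamma=\Phi\av{\ell^\gamma}/\av1$ on points of a
curve. Define
$$F:=\sum_\gamma G_\gamma F_\gamma\ .$$
This is a bracket polynomial, quadratic in $z$, of length $d_3+8<2\cdot10^9$. For
a dense set of marked curves and points,
$$F(z)=\frac{\Phi}{\av1}\,\av G\ \in\ \I_2\ .$$
By continuity, $F$ is a relation. In the open set of Proposition \ref{spanning},
choose a curve on which $\Phi$ is finite and non-zero at general points. For this
curve the specializations of $F$ span $\I_2$. If $g\le55$, Proposition \ref{long}
gives a relation with the same property, of length at most $56$.

In both cases there is a curve on which some $(g-2)(g-3)/2$ specializations of
$F$ are linearly independent. This is a Zariski open condition on $F$, on the
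curve and on the points. The relations of given length and degree, in given
variables, form a vector space stable under ${\rm Aut}(\CC)$, hence defined over
$\QQ$. So we may take $F$ with integer coefficients. The moduli space of curves
is irreducible, and its general member is neither trigonal nor a plane quintic
when $g\ge5$. Petri's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubics}]
Let $C$ be trigonal, and let $\Omega$ be the form in \eqref{Omega} constructed
from $C$ with $m=1$. It is a bracket polynomial of length at most $54$,
alternating and cubic in $N_3$ vector variables. For new tuples $W_1,W_2,W_3$ of
$g-1$ points, put $\psi(z):=|z,W_1|\,|z,W_2|\,|z,W_3|$ and
$$F:=(\psi\wedge\Omega)(z,y_1,\ldots,y_{N_3})\ .$$
This has length at most $57$, and it is a relation because
$\bigwedge^{N_3+1}H_3=0$. By \eqref{span} and linearity, the span of its
specializations contains the cubic $F$ formed with any $\psi\in\Sym^3H_1$. For
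$\psi\in\I_3$ this cubic is $\Omega(y_1,\ldots,y_{N_3})\,\psi(z)$. So the span is
$\I_3$ on every curve on which $\Omega$ does not vanish identically. This
condition holds on $C$, and it is Zariski open, so it also holds on the general
curve. The last assertion follows because the ideal is generated in degrees at
most $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allcurves}]
Since plane quintics have genus $6$, part (i) follows from Petri's theorem,
Proposition \ref{long} and Theorem \ref{cubics}.

For (ii), note that the eigenspaces of the bielliptic involution on $H_1$ have
dimensions $1$ and $g-1$. In the corresponding coordinates
$(s,\xi)\in\CC\times\CC^{g-1}$, the affine cone over $C$ is stable under
$(s,\xi)\mapsto(-s,\xi)$. The elliptic cone is swept out by leaving $s$
arbitrary. A linear change of coordinates multiplies a bracket polynomial by a
constant, so we may work in these coordinates.

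Let $F$ be a bracket polynomial of length $d\le g$ in $k$ vectors which vanishes
on $C$. Fix general points $(\alpha_i,\xi_i)$ of $C$, for $1\le i\le k$. Then
$\alpha_i\ne0$, and any $g-1$ or fewer of the $\xi_i$ are linearly independent.
It is enough to prove that
$$f(s_1,\ldots,s_k):=F\bigl((s_1,\xi_1),\ldots,(s_k,\xi_k)\bigr)$$
is identically zero. Each bracket is linear in the row of the $s_i$, and is
unchanged when other rows are added to it. So $f$ is homogeneous of degree $d$,
and
\begin{equation}\label{invar}
\sum_j\lambda(\xi_j)\,\partial_jf=0
\end{equation}
for every linear form $\lambda$ on $\CC^{g-1}$, where
$\partial_j:=\partial/\partial s_j$.

The polynomial $f$ vanishes at the $2^k$ points
$(\pm\alpha_1,\ldots,\pm\alpha_k)$. Its reduction modulo the
$s_i^2-\alpha_i^2$ has degree at most one in each variable and vanishes at the
same points, so it is zero. The part of degree $d$ of this reduction consists of
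the squarefree terms of $f$. Hence $\partial^\beta f=0$ for every multi-index
$\beta$ of order $d$ whose support has $d$ elements.

We extend this to all $\beta$ of order $d$, by descending induction on the size
of the support $S$. If $|S|<d$, then $\beta_i\ge2$ for some $i$, and
$|S|\le g-1$. Choose $\lambda$ with $\lambda(\xi_i)=1$ and $\lambda(\xi_j)=0$ for
$j\in S\setminus\{i\}$. By \eqref{invar},
$\partial_if=-\sum_{j\notin S}\lambda(\xi_j)\partial_jf$. Substituting this for
one factor $\partial_i$ expresses $\partial^\beta f$ through derivatives of order
$d$ with larger support, and these vanish. Therefore $f=0$.
\end{proof}

\end{document}
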